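\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Running friction and growing correlations of an elastic line in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quenched disorder slows the growth of the correlation length $\ell(t)$ of a directed elastic line before activated dynamics sets in. This crossover has so far been described by interpolating between $\ell\sim t^{1/2}$ and a logarithm. For two transverse directions, the geometry of a vortex, we prove that at high temperature and in the stationary regime $\ell^2(t)\le t\,[(1-\ln t/\ln L_T^2)^{\pi}+o(1)]$, where $L_T$ is the exponentially large thermal length. The friction thus rises by a finite factor far below $L_T$ and diverges at $L_T$, which rules out the interpolation in this geometry. The proof is variational and keeps all orders in the disorder. A one-loop renormalization argument indicates that the bound is an equality, but we do not prove this. For one transverse direction we compute the first correction to the growth law, with its amplitude, and obtain a crossover time proportional to $T^{10}$.
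\end{abstract}

\maketitle

\section{Introduction}

A domain wall in a magnetic film and a vortex in a type II superconductor\cite{Blatter} are both directed elastic lines. They move in $N=1$ and $N=2$ transverse directions, respectively. Thermal wandering averages out the impurities over short distances, while pinning prevails over long ones. The relaxation of the line is controlled by the passage between these two regimes.

Simulations in $(1+1)$ dimensions first found aging with temperature-dependent power laws,\cite{Barrat} and later a logarithmic growth of the correlation length.\cite{Kolton} Iguain, Bustingorry, Kolton and Cugliandolo\cite{IBKC} reconciled these observations by writing the time needed to equilibrate a length $\ell$ as
\begin{equation}
t(\ell)\sim\ell^2\,e^{(\ell/L_T)^{\psi}},
\label{eq:interp}
\end{equation}
with $\psi=1/3$ and $L_T\sim T^3$. They deduced a crossover time $t_\times\sim T^6$ and an effective dynamic exponent $z-2\sim1/T$. Equation~\eqref{eq:interp} was proposed as an interpolation. Its authors singled out the analogous crossover in $(1+2)$ dimensions as an important open problem.

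The static side of the crossover is now well understood. At high temperature $L_T\sim T^5$ for $N=1$.\cite{Nattermann,BLR,Agoritsas} For $N=2$ the disorder is marginal and $\ln L_T\propto T^3$.\cite{FV,FH,GB} Caravenna, Sun and Zygouras\cite{CSZ} determined the law of the partition function below this length, and the free energy that fixes the length is known rigorously for lattice models.\cite{BL}

Less is known about the dynamics. The renormalization of the friction has been studied perturbatively for Rouse chains\cite{Ebert} and for directed manifolds in random flows.\cite{WL} Rigorous results at marginality exist for a single particle in a logarithmically correlated medium, where they rest on homogenization carried out scale by scale.\cite{CMOW,ABK} We know of no corresponding result for a line.

In this paper we derive the crossover from the equation of motion. Our main result is the bound \eqref{eq:main} on the relaxation of the long modes of a $(1+2)$ dimensional line. We borrow the iteration of two-scale expansions from Ref.~\onlinecite{CMOW} and the expansion of the renormalized disorder from Ref.~\onlinecite{CSZ}. The new ingredient is a trial function on the configuration space of the whole line, in which different scales decouple by self-averaging along the line. The result is one-sided and concerns the stationary regime. We do not address the barrier exponent $\psi$.

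Section~\ref{sec:model} sets up the model and the observables. Section~\ref{sec:growth} presents the growth laws, and Sect.~\ref{sec:proof} contains the proof of the bound. Section~\ref{sec:eff} discusses its sharpness and the effective exponents. We conclude in Sect.~\ref{sec:concl}.

\section{\label{sec:model}The model}

\subsection{Continuous model}

We take a periodic line of $L$ segments at positions $u_j\in\mathbb R^N$. The bare friction, the elastic constant and the layer spacing are set to one, so that
\begin{equation}
\partial_tu_j=\Delta u_j-\nabla V_j(u_j)+\sqrt{2T}\,\zeta_j(t).
\end{equation}
Here $\Delta$ is the lattice Laplacian and the $\zeta_j$ are independent unit white noises. The $V_j$ are independent, centered, stationary Gaussian fields. Their covariance $R(u)$ is smooth and non-negative, with $0<D=\int R<\infty$ and $\int|u|^2R<\infty$.

With $u=\sqrt T\,x$ and $\xi_j(z)=-V_j(\sqrt T z)/T$ the equation becomes
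\begin{equation}
\partial_tx_j=\Delta x_j+\nabla\xi_j(x_j)+\sqrt2\,\zeta_j(t).
\end{equation}
The covariance of $\xi_j$ is $\kappa(z)=R(\sqrt Tz)/T^2$, and $\int\kappa=D/T^{2+N/2}$. For $N=2$ we set
\begin{equation}
\int\kappa=4\pi g,\qquad g=\frac{D}{4\pi T^3},\qquad L_T=e^{1/g}.
\end{equation}

\subsection{Quenched randomness and stationary state}

The line is free to translate in an unbounded medium. We call an observable invariant if it is unchanged by a common transverse translation of the line and the disorder. In a transverse box of growing size the partition function self-averages. The Gibbs average of an invariant observable therefore tends to its annealed average,\cite{Cates} which we denote by $\langle\cdots\rangle$. The dynamics, seen from the line, is stationary and reversible in this state.\cite{DFGW} Completing the square in the Gaussian weight of the disorder gives an explicit description of the state.

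(i) The increments $\eta_j=x_{j+1}-x_j$ are independent standard Gaussian vectors, conditioned to add up to zero.

(ii) Given the line,
\begin{equation}
\xi_j(z)=\tilde\xi_j(z)+\kappa(z-x_j),
\label{eq:trench}
\end{equation}
where the $\tilde\xi_j$ are independent centered fields of covariance $\kappa$. The line thus lies in a shallow trench.

We write $\langle\cdots\rangle_x$ for the average at fixed $x$. We write $\langle\cdots\rangle_{\rm f}$ for the \emph{free} law, defined in the same way on an infinite line with unconditioned increments.

\subsection{Observables}

Fix a unit vector $\hat n$ and a wave vector $q\ne0$ of the ring. Let $e_j=\hat n\cos qj$, $c=\sum_je_j\cdot x_j$ and $\omega_q=2-2\cos q$. Then $\langle c^2\rangle=|e|^2/\omega_q$, and we define
\begin{equation}
C_q(t)=\langle c(t)c(0)\rangle/\langle c^2\rangle .
\end{equation}
The two-time roughness of Ref.~\onlinecite{IBKC}, for the component $\hat n$ and at infinite waiting time, is
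\begin{equation}
w^2(t)=\frac{2T}{L}\sum_{q\ne0}\frac{1-C_q(t)}{\omega_q}.
\label{eq:w2}
\end{equation}
We define the growing length by $\ell(t)=\sqrt\pi\,w^2(t)/2T$. A long clean line has $C_q=e^{-\omega_qt}$ and $w^2=TB(t)$, where
\begin{equation}
B(t)=2\int_{-\pi}^{\pi}\frac{dq}{2\pi}\frac{1-e^{-\omega_qt}}{\omega_q}\simeq2\sqrt{t/\pi}.
\end{equation}
Hence $\ell\simeq\sqrt t$ without disorder, and $t/\ell^2$ measures the effective friction. Below, $p_s$ is the centered Gaussian density on $\mathbb R^N$ with variance $s$ per component.

\section{\label{sec:growth}Growth of correlations}

\subsection{The growing length in $(1+1)$ dimensions}

Let $\mathcal L$ be the generator of the dynamics and $\mathcal F=\sum_je_j\cdot\nabla\xi_j(x_j)$. Then $\mathcal Lc=-\omega_qc+\mathcal F$. Also $\langle c\mathcal F\rangle=0$, because $\nabla\kappa(0)=0$. Inserting this relation twice in $\langle c\,(\lambda-\mathcal L)^{-1}c\rangle$ gives the exact Laplace transform
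\begin{equation}
\tilde C_q(\lambda)=\frac1{\lambda+\omega_q}+\frac{\omega_q\,\tilde M(\lambda)}{(\lambda+\omega_q)^2},
\label{eq:memory}
\end{equation}
with $M(t)=\langle\mathcal F(t)\mathcal F(0)\rangle/|e|^2$.

To first order in $D$ the friction is $1+\tilde M$, and $M$ is evaluated on clean trajectories. For $L\to\infty$ and $t\gg1$,
\begin{equation}
M(t)\simeq-\partial_1^2p_{B(t)}(0)\int\kappa=\frac{\int\kappa}{(2\pi)^{N/2}B(t)^{1+N/2}} .
\label{eq:M}
\end{equation}
For $N=1$ this yields $\tilde M\simeq\frac14\pi^{1/4}\Gamma(\frac14)DT^{-5/2}\lambda^{-1/4}$ at small $\lambda$. Equations~\eqref{eq:w2} and \eqref{eq:memory} then give $\tilde w^2\simeq T\lambda^{-3/2}(1-\tilde M/2)$. Inverting the transform,
\begin{align}
\ell(t)&\simeq\sqrt t\,\big[1-\mathcal A\,(t/t_\times)^{1/4}\big],\qquad t_\times=T^{10}/D^4,\nonumber\\
\mathcal A&=\frac{\pi^{3/4}\,\Gamma(1/4)}{12\,\Gamma(3/4)}\approx0.58 .
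\label{eq:N1}
\end{align}
Short times add a constant of order $T^{-2}$ inside the bracket, which is negligible for $t\gg T^2$.

Equation~\eqref{eq:N1} is a first-order result, and we do not bound the higher orders. It says that the correction starts as $(\ell/L_T)^{1/2}$, with the known static length $L_T=T^5/D^2$. It does not start as $(\ell/L_T)^{\psi}$.

\subsection{The growing length in $(1+2)$ dimensions}

For $N=2$, Eq.~\eqref{eq:M} gives $M\simeq\pi g/2t$, and the friction is $1+\pi g\ln\ell$. The correction is of order one whenever $\ell$ is a power of $L_T$, so all orders matter.

Our main result is the following. \emph{Fix $R$ and $0<b<1$. As $T\to\infty$,}
\begin{equation}
C_q(t)\ \ge\ \exp\big[-(1-b)^{\pi}q^2t\,\big]-o(1),
\label{eq:main}
\end{equation}
\emph{uniformly in $L$, in $\hat n$, in $0<q\le L_T^{-b}$ and in $t\ge0$. Moreover, for $t=L_T^{2b}$ with $0<b\le1$,}
\begin{equation}
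\ell^2(t)\ \le\ t\,\big[(1-b)^{\pi}+o(1)\big].
\label{eq:ell}
\end{equation}

If Eq.~\eqref{eq:interp} held for a vortex, it would give $t/\ell^2\to1$ for every $b<1$. This is excluded by Eq.~\eqref{eq:ell}. The bounds apply in particular to lines much shorter than $L_T$, whose geometry is still thermal.

\section{\label{sec:proof}Crossover-induced slowing down}

We now prove Eqs.~\eqref{eq:main} and \eqref{eq:ell}. The aim is to find an observable that is close to $c$ but changes more slowly. We divide the range of $\ln\ell$ into narrow windows, gain a factor in each of them, and show that these factors multiply.

\subsection{Variational bound and notation}

Let $\phi$ be a smooth invariant observable, and let $\nabla$ be the gradient in all the $x_j$ at fixed $\xi$. For a stationary reversible diffusion,\cite{DFGW,LZ}
\begin{equation*}
\langle[\phi(t)-\phi(0)]^2\rangle\le2t\,\langle|\nabla\phi|^2\rangle .
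\end{equation*}
The autocorrelation of $\phi$ is a positive mixture of decaying exponentials, so this inequality bounds their mean rate. By Jensen's inequality,
\begin{equation}
\langle\phi(t)\phi(0)\rangle\ge\langle\phi^2\rangle\exp\big[-t\langle|\nabla\phi|^2\rangle/\langle\phi^2\rangle\big].
\label{eq:var}
\end{equation}

Fix integers $n_0\ge1$ and $m_0\ge2$, and put
\begin{equation}
\delta=b/m_0,\qquad\epsilon=L_T^{-\delta^2},\qquad\Lambda_m=L_T^{m\delta}.
\end{equation}
Window $m$, for $1\le m\le m_0$, consists of the times $t=r^2$ with $\Lambda_{m-1}/\epsilon\le r\le\epsilon\Lambda_m$. Note that $\Lambda_{m_0}\le1/q\le L$. We first let $g\to0$ at fixed $n_0$ and $m_0$.

Constants $C$ depend only on $R$, $b$, $n_0$, $m_0$ and the order of the moment considered. We write $X\prec Y$, with $Y$ deterministic, if
\begin{equation*}
\langle|X|^\nu\rangle^{1/\nu}\le Cg^{-C}Y
\end{equation*}
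for every $\nu\ge1$, under both the ring and the free laws. Such bounds can be multiplied, summed and integrated, by the H\"older and Minkowski inequalities. Any positive power of $\epsilon$ beats $g^{-C}$.

We shall use one averaging estimate. Let $X_j\prec1$ be invariant observables that involve only the sites within a distance $l\ll L$ of $j$. Then, for any arc $J$ with $|J|\ge l$,
\begin{equation}
\sum_{j\in J}\big(X_j-\langle X_j\rangle_{\rm f}\big)\prec\sqrt{l\,|J|}.
\label{eq:lln}
\end{equation}
Indeed, under the free law the pairs $(\eta_j,\tilde\xi_j(x_j+\cdot))$ are independent. The sum splits into $O(l)$ sums of independent centered terms, and the Marcinkiewicz--Zygmund inequality applies to each. On the ring, the density of any $k\le L/2$ increments relative to the free law is at most $p_{L-k}(0)/p_L(0)\le2$. It therefore suffices to cut $J$ into at most four pieces.

\subsection{The effective disorder}

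Consider window $m$ and let $\rho=\lceil\Lambda_{m-1}\rceil$. For small $g$ we have $g\sum_{d\le\rho}1/d=(m-1)\delta+O(g)\le1$. We represent the disorder renormalized up to the scale $\rho$ by a sum over chains of vertices $(j_i,z_i)$,
\begin{align}
\mathcal U[f]=\sum_{n=1}^{n_0}\sum_{j_1,\dots,j_n}\int& f_{j_1}(z_1)\prod_{i=2}^np_{d_i}(z_i-z_{i-1})\nonumber\\
&\times\prod_{i=1}^n\xi_{j_i}(z_i)\,dz_i ,
\end{align}
where $1\le d_i=j_i-j_{i-1}\le\rho$. The function $f_j(z)$ may depend on $x$ but not on the disorder. In the estimates below $|f|\le F$, and $f_j$ vanishes outside an arc $J$ with $\rho\le|J|\ll L$.

By Eq.~\eqref{eq:trench}, each vertex is either a noise vertex or a trench vertex. Write $\mathcal U=\mathcal U_0+\mathcal U_1+\mathcal U_2$, where $\mathcal U_0$ has only noise vertices, $\mathcal U_1$ has only trench vertices, and $\mathcal U_2$ has both. At fixed $x$, $\mathcal U_0$ and $\mathcal U_2$ are centered and $\mathcal U_1$ is deterministic. We claim that
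\begin{align}
\langle\mathcal U_0^2\rangle_x&\le S\sum_j\int f_j^2\,dz,\label{eq:U0}\\
\mathcal U_1&=\sum_j\int f_j\,W_j\,dz,\label{eq:U1}\\
\langle\mathcal U_2^2\rangle_x&\le C\rho\,|J|\,F^2.\label{eq:U2}
\end{align}
Here $W_j(z)$ depends only on $z-x_j$ and on the $n_0\rho$ increments that follow $j$. It satisfies
\begin{equation}
0\le W_j(z)\le2^{n_0}\kappa(z-x_j),\qquad\Big\langle\int W_j\Big\rangle_{\rm f}=S,
\label{eq:W}
\end{equation}
and the same constant $S$ appears in Eqs.~\eqref{eq:U0} and \eqref{eq:W}:
\begin{equation}
S=4\pi g\Big[\sum_{n=0}^{n_0-1}[(m-1)\delta]^n+O(g)\Big].
\label{eq:S}
\end{equation}

\emph{The noise term.} Chains on different sets of sites are orthogonal. For two chains on the same sites we integrate over $z_i+z_i'$, $i\ge2$, and put $y_i=z_i-z_i'$. This gives
\begin{align*}
\langle\mathcal U_0^2\rangle_x&=\sum_j\iint f_j(z)f_j(z')\,Q(z-z')\,dz\,dz',\\
Q(y_1)&=\kappa(y_1)\sum_{n,\{d_i\}}\int\prod_{i=2}^np_{2d_i}(y_i-y_{i-1})\kappa(y_i)\,dy_i .
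\end{align*}
Since $Q\ge0$, Young's inequality gives Eq.~\eqref{eq:U0} with $S=\int Q$. Now $\kappa/4\pi g$ is a probability density with bounded second moment, and
\begin{equation*}
0\le\frac gd-4\pi g\,p_{2d}(y)\le\frac{g|y|^2}{4d^2}.
\end{equation*}
Each vertex after the first therefore contributes $(m-1)\delta+O(g)$, which proves Eq.~\eqref{eq:S}.

\emph{The trench term.} Equation~\eqref{eq:U1} defines $W_j$. Each vertex after the first contributes at most $\sum_d4\pi g/2\pi d\le2$, which gives the upper bound in Eq.~\eqref{eq:W}. Averaging over the free increments replaces $p_{d_i}$ by $p_{2d_i}$ in the variables $z_i-x_{j_i}$. Hence $\langle W_j(x_j+y)\rangle_{\rm f}=Q(y)$.

\emph{The mixed term.} Fix $x$, the types of the vertices, and the sites of the trench vertices. The positions of the latter are integrated against measures of mass $4\pi g$, so by Minkowski's inequality we may fix them too. They cut the chain into pieces that involve disjoint sites and are independent. Bound $|f|$ by $F$. The second moment of a piece is then controlled by a sum, over the sites of its noise vertices, of the mean of $\prod\kappa$ evaluated on the difference of two independent Gaussian walks.

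In the first and last pieces the walks issue from a trench vertex and have a free end. Each noise vertex contributes at most $\sum_dg/d\le1$, so these two pieces have $L^2$ norms at most $F$ and $1$.

In an inner piece of length $d$ the walks are bridges, and there is a prefactor $p_d^2\le d^{-2}$. A noise vertex at distance $d'$ from the preceding vertex and $d''$ from the end contributes at most $g(1/d'+1/d'')$. The sum of this quantity over its site is bounded, so the norm of the piece is at most $C/d$. The sum over $d$, with the weight of the closing trench vertex, costs $g\sum_{d\le n_0\rho}C/d\le C$.

It follows that the sum of all mixed terms whose first trench vertex is at a given site has norm at most $CF$. These sums are centered, and they vanish for sites further than $n_0\rho$ from $J$. Two of them are independent when their sites are more than $2n_0\rho$ apart. This proves Eq.~\eqref{eq:U2}.

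Finally, all the $L^\nu$ norms of a Gaussian polynomial of degree at most $n_0$ are bounded by a constant times its $L^2$ norm.\cite{Janson} Hence, for deterministic bounds $F$ and $F_2\ge(\sum_j\int f_j^2)^{1/2}$,
\begin{equation}
\mathcal U[f]\prec F_2+|J|F,\qquad\mathcal U_2[f]\prec\sqrt{\rho|J|}\,F.
\label{eq:Uprec}
\end{equation}

\subsection{The correctors}

For $t=r^2$ in window $m$, let $K_t$ be the heat kernel of $\Delta$ on $\mathbb Z$, restricted to $|j|\le r/g$ and normalized. The restriction changes the formulas below by less than any power of $1/L_T$, and we omit these errors. We have $K_t\le C/r$ and $|K_t(j+1)-K_t(j)|\le C/r^2$. Put
\begin{equation}
Y_j^t=\sum_iK_t(i-j)\,x_i,\qquad\sigma_t=\tfrac12B(2t).
\end{equation}
The quantity $\sigma_t$ is of order $r$. Under the free law, each component of $Y^t_j-Y^{t'}_j$ has variance $\int\frac{dq}{2\pi}(e^{-\omega_qt}-e^{-\omega_qt'})^2/\omega_q$. Therefore
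\begin{equation}
\sigma_t+\sigma_{t'}+{\rm Var}(Y^t_j-Y^{t'}_j)=B(t+t').
\label{eq:B}
\end{equation}
This includes the case $t'=0$, where $Y^0=x$ and $\sigma_0=0$.

Let $\Psi_t=\mathcal U[f]$ with $f_j(z)=p_{\sigma_t}(Y^t_j-z)$. It is the effective potential averaged over the clean motion during a time $t$, and it is invariant. Its derivative with respect to $x_{i_1},\dots,x_{i_k}$ corresponds to
\begin{equation*}
f_j(z)=\prod_{s=1}^kK_t(i_s-j)\,\nabla^kp_{\sigma_t}(Y_j^t-z).
\end{equation*}
For this function $|J|\prec r$, $F\le Cr^{-1-3k/2}$ and $F_2\prec r^{-3k/2}$. By Eq.~\eqref{eq:Uprec}, for $k=1,2,3$,
\begin{equation}
\nabla_{i_1}\cdots\nabla_{i_k}\Psi_t\prec r^{-3k/2}.
\label{eq:deriv}
\end{equation}
This derivative involves only the sites within $3r/g$ of $i_1$, and it vanishes unless the other indices lie among them. A finite difference in $i_1$ gains a further factor $1/r$.

Let $\Psi^m=\int dt\,\Psi_t$, integrated over window $m$, and let $A^m=\nabla\nabla\Psi^m$ be its Hessian. Take any random fields $v_j,v_j'\prec1$. Summing Eq.~\eqref{eq:deriv} over the indices and integrating with $dt=2r\,dr$, we obtain
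\begin{align}
\nabla_i\Psi^m&\prec(\epsilon\Lambda_m)^{1/2},\label{eq:c1}\\
(A^mv)_i&\prec1,\label{eq:c2}\\
(A^mv)_{i+1}-(A^mv)_i&\prec1/\Lambda_{m-1},\label{eq:c3}\\
v'\cdot(\nabla_iA^m)\,v&\prec(\epsilon/\Lambda_{m-1})^{1/2}.\label{eq:c4}
\end{align}

\subsection{The gain in one window}

Define the $2\times2$ matrix $a_i=\sum_jA^m_{ij}$. It equals $\mathcal U[f]$ with
\begin{equation*}
f_j(z)=\int dt\,K_t(i-j)\,\nabla\nabla p_{\sigma_t}(Y^t_j-z).
\end{equation*}
We write $a=a^{(0)}+a^{(1)}+a^{(2)}$ accordingly. Since $2\pi B^2\simeq8t$, the number
\begin{align}
h_m&=S\int\frac{dt}{2\pi B(t)^2}\nonumber\\
&=\pi(\delta-2\delta^2)\sum_{n=0}^{n_0-1}[(m-1)\delta]^n+o(1)
\label{eq:h}
\end{align}
stays finite as $g\to0$. We now show that, for every unit vector $\hat n$,
\begin{equation}
\langle|(1+a_i)\hat n|^2\rangle_{\rm f}\le\mu_m+o(1),\quad\mu_m=1-h_m+C_0\delta^2,
\label{eq:gain}
\end{equation}
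where $C_0$ depends only on $n_0$.

Only the trench term has a mean. Because $\sum_jK_t(j)=1$,
\begin{equation*}
\langle a_i\rangle_{\rm f}=\int dt\,\Big\langle\int dz\,W_0(z)\,\nabla\nabla p_{\sigma_t}(Y_0^t-z)\Big\rangle_{\rm f}.
\end{equation*}
The vector $Y_0^t-x_0$ is a linear combination of increments with coefficients bounded by one. Let $y$ be the contribution of the $n_0\rho$ increments on which $W_0$ depends. Its variance is $s\le n_0\rho\ll B(t)$. Averaging over the other increments and using Eq.~\eqref{eq:B} replaces the last factor by
\begin{align*}
&\nabla\nabla p_{B(t)-s}(y+x_0-z)\\
&\qquad=-\frac{\mathbf 1}{2\pi B^2}+O\Big(\frac{\rho+|y|^2+|z-x_0|^2}{B^3}\Big).
\end{align*}
By Eq.~\eqref{eq:W} the error is at most $Cg\rho\int dt\,B^{-3}\le C\epsilon$. Thus $\langle a_i\rangle_{\rm f}=-h_m\mathbf 1+O(\epsilon)$.

For the noise term we use Eqs.~\eqref{eq:U0} and \eqref{eq:B}, Plancherel's formula, and $\sum_jK_t(j)K_{t'}(j)=\frac12B'(t+t')$. With $B$ and $B'$ evaluated at $t+t'$,
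\begin{align*}
\langle|a^{(0)}\hat n|^2\rangle_{\rm f}&\le S\iint dt\,dt'\,\frac{B'}2\int\frac{d^2k}{4\pi^2}\,k^2(k\cdot\hat n)^2e^{-k^2B/2}\\
&=S\iint dt\,dt'\,\frac{B'}{\pi B^3}\ \le\ h_m .
\end{align*}
In the last step we extended the integral over $t'$ to $(0,\infty)$.

The two remaining terms are small. Equation~\eqref{eq:W} gives the deterministic bound $|a^{(1)}|\le C_0^{1/2}\delta$, since $|\nabla\nabla p_{\sigma_t}|$ is at most a numerical constant times $1/t$. The second bound in Eq.~\eqref{eq:Uprec}, with $F\le Cr^{-3}$ at each $t$, gives
\begin{equation*}
a^{(2)}\prec\int dt\,\sqrt{\rho r}\,r^{-3}\prec\epsilon^{1/2}.
\end{equation*}
The term $a^{(1)}$ depends only on $x$, so it is orthogonal to the other two. The left side of Eq.~\eqref{eq:gain} is therefore at most $1-2h_m+h_m+C_0\delta^2+o(1)$, as claimed.

\subsection{Combining the windows}

Starting from the longest scale, define vector fields on the ring by
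\begin{equation}
v^{m_0}=e,\qquad v^{m-1}=(1+A^m)\,v^m .
\end{equation}
Our trial function is
\begin{equation}
\phi=c+\sum_{m=1}^{m_0}v^m\cdot\nabla\Psi^m .
\end{equation}
Equations~\eqref{eq:c2} and \eqref{eq:c3}, together with $q\le1/\Lambda_{m_0}$, give
\begin{equation}
v_i^m\prec1,\qquad v^m_{i+1}-v^m_i\prec1/\Lambda_m .
\label{eq:slow}
\end{equation}

\emph{The trial function is close to $c$.} Each term $v_j^m\cdot\nabla_j\Psi^m$ is $\prec(\epsilon\Lambda_{m_0})^{1/2}$ and involves sites within a distance $\prec\epsilon\Lambda_{m_0}$ of $j$. It is odd under $x\to-x$, $\xi_j(z)\to\xi_j(-z)$, which preserves the free law, so its free mean vanishes. By Eq.~\eqref{eq:lln}, $\phi-c\prec\epsilon\Lambda_{m_0}\sqrt L\le\epsilon\sqrt L/q$. Since $\langle c^2\rangle=L/2\omega_q$,
\begin{equation}
\langle(\phi-c)^2\rangle=o(\langle c^2\rangle).
\label{eq:close}
\end{equation}

\emph{Its gradient is close to $v^0$.} The matrices $A^m$ are symmetric and $e+\sum_mA^mv^m=v^0$. Differentiating, we find
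\begin{align*}
\nabla_i\phi&=v^0_i+\sum_{m<m'}X^{m,m'}\cdot(\nabla_iA^{m'})\,v^{m'},\\
X^{m,m'}&=(1+A^{m'-1})\cdots(1+A^{m+1})\nabla\Psi^m .
\end{align*}
By Eqs.~\eqref{eq:c1} and \eqref{eq:c2}, $X_j^{m,m'}\prec(\epsilon\Lambda_m)^{1/2}$. As $\Lambda_{m'-1}\ge\Lambda_m$, Eq.~\eqref{eq:c4} yields
\begin{equation}
\nabla_i\phi-v_i^0\prec\epsilon .
\label{eq:grad}
\end{equation}

\emph{The gains multiply.} The range of $A^m$ is $\prec\epsilon\Lambda_m$. By Eq.~\eqref{eq:slow}, $v^m$ varies over this range by $\prec\epsilon$. Therefore
\begin{equation*}
v_i^{m-1}-(1+a_i)v_i^m\prec\epsilon ,
\end{equation*}
where $a_i$ refers to window $m$. Cut the ring into arcs whose lengths lie between $\epsilon^{1/2}\Lambda_m$ and $2\epsilon^{1/2}\Lambda_m$. On each arc $v^m$ is constant up to $\prec\epsilon^{1/2}$. By Eq.~\eqref{eq:lln}, the average of $(1+a_i)^{\rm T}(1+a_i)$ over the arc differs from its free mean by $\prec\epsilon^{1/4}$. These errors are controlled in every $L^\nu$, so no independence between $v^m$ and $a_i$ is needed. Equation~\eqref{eq:gain} then gives
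\begin{equation}
\langle|v^{m-1}|^2\rangle\le\mu_m\langle|v^m|^2\rangle+o(L).
\end{equation}

Iterating this inequality and using Eq.~\eqref{eq:grad},
\begin{equation}
\frac{\langle|\nabla\phi|^2\rangle}{|e|^2}\le\exp\Big[-\sum_mh_m+C_0b\,\delta\Big]+o(1).
\end{equation}
We have so far let $g\to0$. We next let $m_0\to\infty$. By Eq.~\eqref{eq:h}, the exponent is a Riemann sum that tends to $-\pi\sum_{n=1}^{n_0}b^n/n$. Finally we let $n_0\to\infty$, and it tends to $\pi\ln(1-b)$.

Hence, for any $\mu>(1-b)^\pi$, there is a choice of $n_0$ and $m_0$ such that $\langle|\nabla\phi|^2\rangle/\langle\phi^2\rangle\le\mu q^2$ for all small $g$. By Eq.~\eqref{eq:close}, the autocorrelations of $\phi$ and $c$ differ by $o(\langle c^2\rangle)$ at all times. Equation~\eqref{eq:var} now gives $C_q(t)\ge e^{-\mu q^2t}-o(1)$. Letting $\mu$ decrease to $(1-b)^\pi$ proves Eq.~\eqref{eq:main}.

\subsection{From the modes to the roughness}

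Let $t=L_T^{2b}$, and fix $b'<b$ and a large number $k$. We split the sum \eqref{eq:w2} into three parts.

For $|q|<1/k\sqrt t$ we use $1-C_q\le\omega_qt$, which follows from Eq.~\eqref{eq:var} with $\phi=c$. For $|q|>k/\sqrt t$ we use $C_q\ge0$. Each of these parts contributes $O(T\sqrt t/k)$.

The other modes satisfy $|q|\le L_T^{-b'}$ at high temperature, so Eq.~\eqref{eq:main} applies to them with $b'$ in place of $b$. Put $\mu=(1-b')^\pi$. The function $(1-e^{-\mu q^2t})/q^2$ decreases with $|q|$, and we bound its sum by its integral. These modes therefore contribute at most $2T\sqrt{\mu t/\pi}+o(T\sqrt t)$. Letting $k\to\infty$ and $b'\to b$ proves Eq.~\eqref{eq:ell}.

\section{\label{sec:eff}Effective exponents}

We now argue that the exponent $\pi$ is sharp. The argument applies the perturbative method of Refs.~\onlinecite{Ebert} and \onlinecite{WL} and is not a proof.

Rescale lengths along the line by $\ell$, transverse lengths by $\ell^{1/2}$, and times by $\ell^2$. The coupling $\int\kappa$ is multiplied by $\ell^{1-N/2}$. At $N=2$, higher moments of $\kappa$, higher cumulants of the potential, and disorder in the friction all carry negative powers of $\ell$. The statistical tilt symmetry protects the elastic constant, and detailed balance ties the noise to the friction. Only the coupling $g_\ell$ and the friction $\gamma_\ell$ are left to run.

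The friction only sets the unit of time, so $g_\ell$ follows the static flow.\cite{FH} The flow of $\gamma_\ell$ is fixed by Eq.~\eqref{eq:M}. To one loop,
\begin{equation}
\frac{dg_\ell}{d\ln\ell}=g_\ell^2,\qquad\frac{d\ln\gamma_\ell}{d\ln\ell}=\pi g_\ell .
\end{equation}
The solution is $g_\ell=1/\ln(L_T/\ell)$ and $\gamma_\ell=(g_\ell/g)^\pi$. It gives the growth law
\begin{equation}
t(\ell)\simeq\ell^2\Big(1-\frac{\ln\ell}{\ln L_T}\Big)^{-\pi},
\label{eq:RG}
\end{equation}
which saturates Eq.~\eqref{eq:ell}.

Equations~\eqref{eq:N1} and \eqref{eq:RG} predict, for the local exponent $z=d\ln t/d\ln\ell$,
\begin{equation}
z-2\simeq\begin{cases}\mathcal A\,D\,t^{1/4}/T^{5/2},&N=1,\\ \pi/\ln(L_T/\ell),&N=2.\end{cases}
\end{equation}
In a fixed time window and at high temperature, $z-2$ then falls as $T^{-5/2}$ for $N=1$ and as $D/4T^3$ for $N=2$. For $N=2$ the flow stops when $g_\ell$ is of order one. This places the onset of activated motion at $t_\times\sim L_T^2(\ln L_T)^\pi\propto L_T^2\,T^{3\pi}$.

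\section{\label{sec:concl}Conclusions}

We have proved that the friction of a $(1+2)$ dimensional line at the scale $\ell=L_T^b$ is at least $(1-b)^{-\pi}$ at high temperature. A vortex is thus slowed down over the whole thermal regime, and its friction diverges at the thermal length. An interpolation that switches on barriers at $L_T$ misses this effect. In $(1+1)$ dimensions we obtained the first correction to the growth law, whose power and temperature dependence both differ from those of Eq.~\eqref{eq:interp}.

Two questions remain open. The reverse of our inequality, which would turn Eq.~\eqref{eq:RG} into a theorem, requires a lower bound on the relaxation rate that controls rare regions at every scale. We have not obtained such a bound. Our proof also uses stationarity. We expect the same running friction to govern aging after a quench, but we have not established this.

\end{document}
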